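\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Centr}{C}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\chr}{char}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fn}{\mathfrak n}
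\newcommand{\Gad}{\bar G}
\newcommand{\Gder}{G^{\mathrm{der}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\tilde\alpha}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor*}{Corollary}

\title{Centralizers and levels of commutators\\ in reductive groups over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Throughout the paper $R$ is a commutative ring with 1, and $G$ is a reductive group scheme over $R$ with center $\Cent(G)$, derived group $\Gder$ and adjoint group $\Gad$. A parabolic subgroup $P$ of $G$ is \emph{strictly proper} if it contains no non-trivial semisimple normal subgroup of $G$. As in~\cite{PS}, we put $E_P(R)=\langle U_P(R),U_{P^-}(R)\rangle$, where $U_P$ and $U_{P^-}$ are the unipotent radicals of $P$ and of an opposite parabolic subgroup.

E.~Kulikova and A.~Stavrova~\cite{KS} proved that the centralizer of $E_P(R)$ in $G(R)$ is $\Cent(G)(R)$ when $P$ is strictly proper and $G$ has local isotropic rank at least $2$. For Chevalley groups this is due to E.~Abe and J.~Hurley~\cite{AH}, who also found an exception for $\PGL_2$. A remark in~\cite{KS} suggests that the rank hypothesis can be dropped at the cost of similar exceptions. More recently, E.~Voronetsky studied simple groups with a global grading by a relative root system. He computed centralizers of root subgroups in rank $\ge2$~\cite{V1}, and normalizers of long root subgroups in rank one~\cite[Theorems 3 and 4]{V2}. For such groups, apart from adjoint groups of type $A_1$, we therefore regard the centralizer of the elementary subgroup as essentially known.

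We extend the theorem of~\cite{KS} in two directions. First, we determine all the exceptions, and we admit groups having no proper parabolic subgroup, including all anisotropic groups over semilocal rings. Second, we compute the centralizer of \emph{every} subgroup normalized by $E_P(R)$, in all ranks and characteristics. We consider a subgroup $\Gamma\le G(R)$ in any of the following situations.
\begin{itemize}
\item[(a)] $G$ has a strictly proper parabolic subgroup $P$, and $\Gamma=E_P(R)$.
\item[(b)] $G_{R_M}$ has a strictly proper parabolic subgroup for every maximal ideal $M$ of $R$, and $\Gamma=G(R)$.
\item[(c)] $R$ is semilocal, $G$ is arbitrary, and $\Gamma=G(R)$.
\end{itemize}

There is a canonical decomposition $G=G_0\times G_1$ such that the geometric fibers of $G_0$ are powers of $\PGL_2$, and those of $G_1$ have no normal subgroup $\PGL_2$. Indeed, in a split group a component $\{\pm\alpha\}$ of the root system gives $\PGL_2$ exactly when the cocharacter $\alpha^\vee$ is divisible by $2$. It then splits off the root datum, and the resulting decomposition descends. By~\cite[Exp.~XXIV, 5.9--5.10]{SGA}, $G_0$ is the Weil restriction of a group $\PGL_1(A)$, where $A$ is an Azumaya algebra of degree $2$ over a finite \'etale $R$-algebra $R_0$, possibly zero.

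\begin{thm}\label{th:center}
In each of the situations {\rm(a), (b), (c)} one has
$$
\Centr_{G(R)}(\Gamma)=\Centr(G(R))=\Cent(G)(R)\times Z,
$$
where $Z\le G_0(R)$ is isomorphic to the additive group of the ideal
$$
\fe=\{a\in R_0\mid a^2=0\ \text{and}\ a(t^2-t)=0\ \text{for all}\ t\in R_0\}.
$$
\end{thm}

In particular, $Z=1$ if $G_0=1$, if $R$ is reduced, if $2$ is not a zero divisor, or if $R$ has no residue field $\FF_2$.

For an ideal $I$ of $R$, let $G(R,I)$ and $C(R,I)$ be the kernels of the maps from $G(R)$ to $G(R/I)$ and to $\Gad(R/I)$. For a subset $H$ of $G(R)$, let $\ell(H)$ be the smallest ideal $I$ with $H\subseteq G(R,I)$. The \emph{level} $\lev(H)$ is the smallest ideal $I$ with $H\subseteq C(R,I)$.

Call $G$ \emph{odd orthogonal} if $\Gder$ is adjoint of type $B_n$, $n\ge1$, where $B_1=A_1$ and $B_2=C_2$. Then $\Gder\cong\Gad=\SO(V,Q)$, where $(V,Q)$ is the corresponding twist of the split quadratic module of rank $2n+1$. Let $B$ be the polar form of $Q$, and let $\lev'(H)$ be the ideal generated by all $B(hv-v,w)$ with $h\in H$ and $v,w\in V$. (The use of two ideals in such a setting goes back to Abe~\cite{Abe}.) If $G$ is not odd orthogonal, put $\lev'=\lev$.

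\begin{thm}\label{th:level}
Let $G$ have constant type and an irreducible absolute root system, and let $\Gamma$ be as in {\rm(a), (b)} or {\rm(c)}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] No closed fiber of $\Gder$ is one of the four groups
\begin{equation}\label{eq:four}
\SL_2\text{ over }\FF_2,\quad \PGL_2\text{ over }\FF_2,\quad
\PGL_2\text{ over }\FF_3,\quad \PGU_3\text{ over }\FF_2.
\end{equation}
\item[\rm(ii)] For any subgroups $H_1,H_2\le G(R)$ normalized by $\Gamma$,
$$
\ell([H_1,H_2])=\lev'(H_1)\lev(H_2)+\lev(H_1)\lev'(H_2).
$$
\end{itemize}
\end{thm}

Unless $G$ is odd orthogonal, the right-hand side is just the product of the levels.

\begin{cor*}
Let $G$ and $\Gamma$ be as in Theorem~\ref{th:level}, and assume {\rm(i)}. Let $H\le G(R)$ be normalized by $\Gamma$, let $J$ be an ideal of $R$, and let $g\in G(R)$. Then
$$
[g,H]\subseteq G(R,J)\iff \lev'(g)\lev(H)+\lev(g)\lev'(H)\subseteq J.
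$$
If $G$ is not odd orthogonal, these elements $g$ form the group $C(R,(J:\lev(H)))$, and in particular
$$
\Centr_{G(R)}(H)=C(R,\Ann\lev(H)).
$$
\end{cor*}

The choice $H=E_P(R)$ gives back the conclusion of~\cite{KS}. For $\GL_n$, $n\ge3$, and for $H$ between the elementary and the principal congruence subgroup of an ideal, the formula is due to N.~Vavilov and Z.~Zhang~\cite[Theorem 1]{VZ}. They ask for a version for Chevalley groups~\cite[Problem 1]{VZ}, and the Corollary gives one for subgroups normalized by the elementary group. In rank $\ge2$, with invertible structure constants, such subgroups are described by the sandwich theorem of A.~Stavrova and A.~Stepanov~\cite{SS}. There is no such description in rank one over general rings, and we do not use it. Instead, Nakayama's lemma reduces both theorems to questions about groups and Lie algebras over the residue fields.

{\bf Remark.} Theorem~\ref{th:center} does not hold for $\Gamma=G(R)$ with both $R$ and $G$ arbitrary. The special orthogonal group of the lattice $E_8\perp A_1$ is an adjoint group scheme of type $B_4$ over $\ZZ$. Every isometry preserves both summands, so $(-1,1)$ is a non-trivial central element of its group of $\ZZ$-points.

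\section{Preliminary lemmas}

Let $\fa_G\subseteq R[G]$ and $\fa\subseteq R[\Gad]$ be the augmentation ideals. For $x\in G(R)$ we have $\ell(x)=\{f(x)\mid f\in\fa_G\}$ and $\lev(x)=\{a(x)\mid a\in\fa\}$. These ideals, as well as $\lev'(x)$, are finitely generated, invariant under conjugation of $x$, and compatible with base change. The ideals attached to a subset are the sums of those attached to its elements.

The commutator map of $G$ descends to a morphism $c\colon\Gad\times\Gad\to\Gder\subseteq G$. Over a field it defines a bilinear \emph{bracket} $\Lie(\Gad)\times\Lie(\Gad)\to\Lie(G)$ by
$$
c(1+\eps X,1+\eps'Y)=1+\eps\eps'[X,Y],\qquad \eps^2=\eps'^2=0.
$$
It lifts the Lie bracket of $\Lie(\Gad)$. When a maximal ideal $M$ is fixed, we put $k=R/M$ and write $\bar x$ for the image of $x$ in $\Gad(k)$.

\begin{lem}\label{lem:lead}
Let $x,y\in G(R)$, $I=\lev(x)$, $J=\lev(y)$. Then $\ell([x,y])\subseteq IJ$. Suppose further that $R$ is local with maximal ideal $M$.

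{\rm(1)} Let $J\subseteq M$, and let $\varphi\colon J\to k$ be a non-zero $R$-linear map. Then $Y(a)=\varphi(a(y))$, $a\in\fa$, defines a non-zero $Y\in\Lie(\Gad_k)$. If $\varphi$ kills $\ell([x,y])$, then $c(\bar x,1+\eps Y)=1$, and hence $\Ad(\bar x)Y=Y$.

{\rm(2)} Let $I,J\subseteq M$, and let $\varphi\colon IJ\to k$ be a non-zero $R$-linear map. Then $\tau(a\otimes b)=\varphi(a(x)b(y))$ defines a non-zero $\tau\in\Lie(\Gad_k)^{\otimes2}$. If $\varphi$ kills $\ell([x,y])$, then the bracket kills $\tau$.
\end{lem}
\begin{proof}
Since $R[\Gad]=R\oplus\fa$ and $c$ is trivial on $1\times\Gad$ and $\Gad\times1$, for $f\in\fa_G$ we can write $c^*f=\sum a_i\otimes b_i$ with $a_i,b_i\in\fa$. Thus $f([x,y])=\sum a_i(x)b_i(y)\in IJ$.

The space $\Lie(\Gad_k)$ is dual to $\fa/(\fa^2+M\fa)$, so $Y$ and $\tau$ are well defined. They are non-zero because the $a(x)$ generate $I$ and the $a(y)$ generate $J$. In (1), the element $\varphi(f([x,y]))=\sum a_i(\bar x)Y(b_i)$ is the coefficient of $\eps$ in $f(c(\bar x,1+\eps Y))$. In (2), the element $\varphi(f([x,y]))=\tau(c^*f)$ is the value on $f$ of the bracket of $\tau$.
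\end{proof}

Let $G$ be reductive over a field $k$. Put $F=k$ if $k$ is finite, and $F=\bar k$ otherwise. Then $\Gad$ has opposite Borel subgroups $TU^+$ and $TU^-$ over $F$, and we put $\Gad(F)^+=\langle U^+(F),U^-(F)\rangle$. Call a subgroup $\Delta\le\Gad(k)$ \emph{large} if either $k$ is finite and $\Delta\supseteq\Gad(k)^+$, or $k$ is infinite and $\Delta$ is Zariski dense. In both cases a $\Delta$-stable subspace of a rational $\Gad_{\bar k}$-module is $\Gad(F)^+$-stable. The same holds for fixed vectors, and for $\Delta\times\Delta$ in $\Gad\times\Gad$.

\begin{lem}\label{lem:large}
In the situations {\rm(a), (b), (c)} the image of $\Gamma$ in $\Gad(R/M)$ is large for every maximal ideal $M$.
\end{lem}
\begin{proof}
{\bf Case (a).} As schemes, $U_P$ and $U_{P^-}$ are vector bundles~\cite[Exp.~XXVI, \S2]{SGA}. So the image contains $U_P(k)$ and $U_{P^-}(k)$. If $k$ is finite, these generate $\Gad(k)^+$ by~\cite[6.2]{BT}. If $k$ is infinite, they are dense in two subgroups that generate the algebraic group $\Gad_k$.

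{\bf Case (b).} We use the dilation argument of Quillen and Suslin: if $\nu\in G(R_M[t])$ and $\nu(0)=1$, then $\nu(st)$ comes from $G(R[t])$ for some $s\in R\setminus M$. To see this, present $G$ by finitely many equations in an affine space, with the identity at the origin. One substitution $t\mapsto st$ lets us lift the coordinates of $\nu$ to $tR[t]$, and a second one makes the equations hold over $R$.

Now let $P$ be a strictly proper parabolic subgroup of $G_{R_M}$, and let $u\in U_{P^\pm}(R_M)$. Choose $\nu$ as above with $\nu(1)=u$. Evaluating the lift of $\nu(st)$ at an inverse of $s$ modulo $M$ gives an element of $G(R)$ with the same reduction as $u$. We conclude as in case (a).

{\bf Case (c).} We patch torsors on the projective line, a technique from the work on the Grothendieck--Serre conjecture~\cite{FP,Ces}. We may assume that $\Spec R$ is connected and that $G$ is semisimple and simply connected. Then $G$ splits over a finite \'etale cover $R'$ of $R$~\cite[Exp.~XXIV, \S4.1]{SGA}.

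We can arrange that $R'=R[t]/(f)$ with $f$ monic and $f(0)\in R^\times$. Indeed, adjoin to $R'$ a root of a monic separable polynomial of large degree that is irreducible over all finite residue fields of $R'$. After this every closed fiber of $R'$ over $R$ is generated by one invertible element. These generators lift to a generator of $R'$ by the Chinese remainder theorem and Nakayama's lemma.

For an $R$-algebra $S$, let $W_S=\PP^1_S\setminus\{f=0\}$, and let $\Lambda_S$ be the $f$-adic completion of $S[t]$. Since $G$ splits over $R'$, it splits over $\Lambda_R$. Say that $z\in G(\Lambda_S[1/f])$ \emph{factors} if $z=\mu z'$ with $\mu\in G(W_S)$ and $z'\in G(\Lambda_S)$. We can then take $\mu(\infty)=1$. We claim:
\begin{itemize}
\item[$(*)$] if $S$ is semilocal and $z$ factors over $S/N$ for every maximal ideal $N$, then $z$ factors.
\end{itemize}
Indeed, Beauville--Laszlo gluing of trivial torsors along $z$~\cite[Lemma 2.2.11]{BC} gives a $G$-torsor on $\PP^1_S$, which is trivial exactly when $z$ factors. By~\cite[Lemma 8.3]{Ces}, for semilocal $S$ and semisimple $G$, a torsor on $\PP^1_S$ with trivial closed fibers is pulled back from $S$. Our torsor is trivial at $\infty$, so $(*)$ follows.

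Let $\lambda\in G(W_k)$ satisfy $\lambda(\infty)=1$. For each maximal ideal $N$ of $R$ the ring $\Lambda_{R/N}[1/f]$ is a finite product of fields, so $G(\Lambda_{R/N}[1/f])$ is generated by root elements. Since $\Lambda_R[1/f]\to\prod_N\Lambda_{R/N}[1/f]$ is onto, there is $z\in G(\Lambda_R[1/f])$ with image $\lambda$ at $M$ and image $1$ at the other maximal ideals. By $(*)$, $z=\mu z'$ with $\mu(\infty)=1$. Then $\mu_k^{-1}\lambda$ is regular on $\PP^1_k$, hence constant, hence equal to $1$. Let $a\in k$ with $f(a)\neq0$, and lift it to $\tilde a\in R$ lying in all other maximal ideals. Then $f(\tilde a)\in R^\times$, and $\mu(\tilde a)\in G(R)$ lifts $\lambda(a)$. Thus the image of $G(R)$ in $G(k)$ contains the subgroup $H$ generated by all such values $\lambda(a)$. This subgroup is normal in $G(k)$.

If $k$ is finite and $u\in U^\pm(k)$, choose a morphism $\nu\colon\mathbb A^1_k\to U^\pm$ with $\nu(0)=1$ and $\nu(1)=u$, where $U^\pm$ is viewed in $G_k$. Taking $\lambda(t)=\nu(f(0)/f(t))$ shows that $u\in H$.

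Let $k$ be infinite, and let $G'$ be an almost $k$-simple factor of $G_k$. Let $x_\alpha$ be a root subgroup of $G'$ over $\Lambda_k$. Apply $(*)$ to the group $G'$, the local ring $S=k[s]_{(s)}$ and the element $z=x_\alpha(s/f)$. As $z\notin G'(\Lambda_S)$, we obtain $\mu\in G'(W_S)$ with $\mu(\infty)=1$ and $\mu\ne1$. Specializing $s$ in $k$ gives a non-constant $\lambda\in G'(W_k)$ with $\lambda(\infty)=1$. So $H\cap G'(k)$ is infinite. Since $G'(k)$ is dense in $G'$~\cite[18.3]{Bo}, the closure of $H\cap G'(k)$ is an infinite normal $k$-subgroup of $G'$, and therefore equals $G'$.
\end{proof}

In the next three lemmas $G$ is defined over a field $k$, and $\fg=\Lie(\Gad)\otimes\bar k$. We denote Chevalley root vectors by $e_\alpha$ and put $h_\alpha=[e_\alpha,e_{-\alpha}]$. If the root system is irreducible, its dominant roots are the highest root $\hr$ and the highest short root $\theta$, which coincide in the simply laced case. Let $D^\pm$ be the span of $e_{\pm\hr}$ and $e_{\pm\theta}$. The submodule structure of $\fg$ is classical (see~\cite{Hi}). We give direct proofs of what we need, valid over the smallest fields too.

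\begin{lem}\label{lem:fixed}
Let $\Gad$ be absolutely simple. Unless $\Gad=\PGL_2$ and $F=\FF_2$, the vectors of $\fg$ fixed by $U^\pm(F)$ lie in $D^\pm$, and so $\Gad(F)^+$ fixes no non-zero vector. The vectors fixed by $\PGL_2(\FF_2)$ are the multiples of the class $\omega$ of the matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$.
\end{lem}
\begin{proof}
First let $\Gad=\PGL_2$ and $\chr k=2$. The class of $\left(\begin{smallmatrix}a&b\\d&0\end{smallmatrix}\right)$ modulo scalars is fixed by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ if and only if $at+dt^2=0$. It is fixed by the transposed matrix if and only if $at+bt^2=0$. This proves the lemma in this case, which we now exclude.

We claim that the centralizer of $\Lie(U^+)$ in $\fg$ is spanned by vectors $e_\beta$ with $\beta$ dominant. This centralizer is $T$-stable, and it meets $\Lie(T)$ trivially because $\Gad$ is adjoint. So it is spanned by root vectors. Let $e_\beta$ be one of them.

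If $\beta<0$, then $h_\beta=0$ in $\fg$, so all integers $\langle\alpha,\beta^\vee\rangle$ vanish in $k$. This forces $\chr k=2$ and $\beta=-\epsilon_i$, a short root of $B_n$, $n\ge2$. But then $[e_{\epsilon_i+\epsilon_j},e_\beta]=\pm e_{\epsilon_j}\neq0$. If $\beta>0$ is not dominant, take a simple root $\alpha$ with $\langle\beta,\alpha^\vee\rangle<0$. Then $[e_\alpha,e_\beta]=\pm e_{\alpha+\beta}$, unless $\beta-\alpha$ is a root. The latter happens only in $G_2$, with $\beta$ the sum of the simple roots. There the structure constants of $[e_\alpha,e_\beta]$ and $[e_{\alpha+\beta},e_\beta]$ are $\pm2$ and $\pm3$, and they do not both vanish. This proves the claim. For dominant $\beta$ and $\alpha>0$ the weight $\beta+2\alpha$ is not a root, so the centralizer is fixed by $U^+$.

Grade $\fg=\bigoplus\fg_i$ by height, and let $U_i\le U^+$ correspond to the roots of height $\ge i$. The group $U_i(F)$ maps onto $(U_i/U_{i+1})(F)$, which is an $F$-form of $\fg_i$. Let $X\ne0$ be fixed by $U^+(F)$, and let $X_d$ be its lowest component. If $u\in U_i(F)$ has image $Y\in\fg_i$, then the component of $\Ad(u)X-X$ of degree $d+i$ is $[Y,X_d]$. Hence $X_d$ centralizes $\Lie(U^+)$. So $X_d\in D^+$, and $X-X_d$ is again fixed. By induction $X\in D^+$. The case of $U^-$ is symmetric.
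\end{proof}

\begin{lem}\label{lem:bracket}
Let $\Gad$ be absolutely simple. If $\chr k=2$, assume that $G$ is not odd orthogonal. Then the bracket $D^+\otimes D^-\to\Lie(G)\otimes\bar k$ is injective.
\end{lem}
\begin{proof}
In the simply laced case we need $h_{\hr}\neq0$. This holds already in $\fg$, except for type $A_1$ in characteristic $2$. There it holds because $\Gder=\SL_2$.

Otherwise the images of the four basis tensors are $\pm e_{\hr-\theta}$, $\pm e_{\theta-\hr}$, $h_{\hr}$ and $h_\theta$. We must show that the last two are independent. In Bourbaki's numbering, let $(\alpha,\alpha')$ be $(\alpha_2,\alpha_1)$ for $B_n$ and $G_2$, $(\alpha_1,\alpha_2)$ for $C_n$ with $n\ge3$, and $(\alpha_1,\alpha_4)$ for $F_4$. Then
$$
\langle\alpha,\hr^\vee\rangle=1,\qquad \langle\alpha,\theta^\vee\rangle=\langle\alpha',\hr^\vee\rangle=0,
$$
and $\langle\alpha',\theta^\vee\rangle$ is $2$ for $B_n$ and $1$ for the other types. Only $B_n$ in characteristic $2$ remains. There $\Gder$ is simply connected, and $\hr^\vee=\epsilon_1+\epsilon_2$ and $\theta^\vee=2\epsilon_1$ are independent modulo $2$ in the coroot lattice $\{\sum a_i\epsilon_i\mid a_i\in\ZZ,\ \sum a_i\in2\ZZ\}$.
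\end{proof}

\begin{lem}\label{lem:field}
Let $\Delta\le\Gad(k)$ be large. Then its centralizer in $\Gad(k)$ is trivial. Suppose further that $\Gad$ is absolutely simple.

{\rm(1)} If $\Gder$ is not in the list~\eqref{eq:four}, and $N_1,N_2\le\Gad(k)$ are non-trivial subgroups normalized by $\Delta$, then $c(N_1,N_2)\ne1$ and $\fg^{N_1}=0$.

{\rm(2)} If $\Gder$ is in the list~\eqref{eq:four}, then $\Delta$ has a normal subgroup $N\ne1$ with $c(N,N)=1$.
\end{lem}
\begin{proof}
For infinite $k$ the first claim follows from density. Since $\Gad(\bar k)$ is simple in (1), the groups $N_i$ are dense as well, and (1) follows by Lemma~\ref{lem:fixed}.

Let $k$ be finite of characteristic $p$. By the Bruhat decomposition, the normalizer of $U^\pm(k)$ in $\Gad(k)$ is $T(k)U^\pm(k)$. So an element centralizing $\Delta$ lies in $T(k)$. It acts trivially on $(U_1/U_2)(k)$, so all simple roots take the value $1$ on it, and it is trivial.

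For absolutely simple $\Gad$, the group $N=\Gad(k)^+$ is non-abelian simple, with five exceptions~\cite[Theorems 5 and 34]{St}. In these cases we define $N$ by the following table.
$$
\begin{array}{c|ccc}
&\Gad(k)&\Gad(k)^+&N\\ \hline
A_1(2)&\mathrm{Sym}_3&\mathrm{Sym}_3&\ZZ/3\\
A_1(3)&\mathrm{Sym}_4&\mathrm{Alt}_4&(\ZZ/2)^2\\
{}^2\!A_2(2)&(\ZZ/3)^2\rtimes\SL_2(\FF_3)&(\ZZ/3)^2\rtimes Q_8&(\ZZ/3)^2\\
B_2(2)&\mathrm{Sym}_6&\mathrm{Sym}_6&\mathrm{Alt}_6\\
G_2(2)&\Aut\PSU_3(3)&\Aut\PSU_3(3)&\PSU_3(3)
\end{array}
$$
In all cases $N$ is normal in $\Gad(k)$ and contains its centralizer there. It is also a minimal normal subgroup of $\Gad(k)^+$, of $p$-power index. Since $[N_i,N]\subseteq N_i\cap N$, the intersection $N_i\cap N$ is non-trivial, and so $N\subseteq N_i$.

If $\fg^N\ne0$, then the $p$-group $\Gad(k)^+/N$ fixes a non-zero vector in it. Under the hypothesis of (1) this contradicts Lemma~\ref{lem:fixed}. Finally, $N$ is abelian only in the first three rows. Its preimages in $\SL_2(\FF_3)$ and $\SU_3(2)$ are non-abelian, of orders $8$ and $27$. Thus $c(N,N)=1$ exactly for the groups~\eqref{eq:four}.
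\end{proof}

The last two lemmas concern odd orthogonal groups. When $\Gad$ is split, we fix a basis $v_{-n},\dots,v_n$ of $V$ with $Q(\sum t_iv_i)=t_0^2+\sum_{i>0}t_it_{-i}$.

\begin{lem}\label{lem:orth}
Let $G$ be odd orthogonal over $R$. For $x,y\in G(R)$ put $I=\lev(x)$, $I'=\lev'(x)$, $J=\lev(y)$, $J'=\lev'(y)$. Let $x$ and $y$ act on $V$ as $1+X$ and $1+Y$.

{\rm(1)} We have $I'\subseteq I\subseteq\sqrt{I'}$, and $I'=I$ if $2\in R^\times$. Moreover, $\ell([x,y])\subseteq I'J+IJ'$.

{\rm(2)} If $R$ is local with maximal ideal $M\supseteq I$, and $\Gad$ is split, then $X_{00}$ and all $B(Xv,w)+B(Xw,v)$ lie in $MI'$.
\end{lem}
\begin{proof}
By descent we may assume that $\Gad$ is split. The ideal $I$ is generated by the entries of $X$. The ideal $I'$ is generated by the entries $X_{ji}=B(Xv_i,v_{-j})$ with $j\ne0$, and by the elements $2X_{0i}$. Reducing $\det(1+X)=1$ modulo $I'$ gives $X_{00}\in I'$. For $j\ne0$ the equation $Q(xv_j)=0$ gives $X_{0j}^2\in I'$. This proves the first assertions.

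The ideal $\ell([x,y])$ is generated by the entries of $XY-YX$. A product $X_{ij}Y_{jl}$ lies in $IJ'$ if $j\ne0$, and in $I'J$ if $j=0$. The same argument applies to $YX$, and (1) follows.

In (2) we have $B(Xv,w)+B(v,Xw)=-B(Xv,Xw)\in MI'$. In particular, $X_{jj}+X_{-j,-j}\in MI'$ for $j\ne0$. In the expansion of $\det(1+X)=1$, each monomial of degree $\ge2$ has a factor from a row $j\ne0$, and so lies in $MI'$. Hence the trace of $X$ lies in $MI'$, and so does $X_{00}$.
\end{proof}

Let $G$ be odd orthogonal over a field $k$ of characteristic $2$, with $\Gad$ split. Then $v_0$ is fixed by $\Gad$, the form $B$ is symplectic on $\bar V=V_{\bar k}/\bar kv_0$, and $\Gad(F)^+$ acts on $\bar V$ as $\Symp_{2n}(F)$. The short root vectors span the submodule $\fn\cong\bar V$ of $\fg\subseteq\End(V_{\bar k})$ consisting of the operators
$$
Z_u\colon v\mapsto B(u,v)v_0,\qquad u\in\bar V.
$$

\begin{lem}\label{lem:char2}
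In this situation let $\Delta\le\Gad(k)$ be large, and let $(n,k)\ne(1,\FF_2)$. Then $\fn$ is the only simple $\Delta$-submodule of $\fg$, and $\bar V$ has no non-zero $\Delta$-invariant trilinear form.
\end{lem}
\begin{proof}
The module $\bar V$ is simple, so it suffices to show that a non-zero submodule $W$ of $\fg$ meets $\fn$. As $U^+(F)$ acts unipotently, Lemma~\ref{lem:fixed} gives $W\cap D^+\ne0$. This settles the case $n=1$. For $n\ge2$ take $0\ne ae_{\epsilon_1}+be_{\epsilon_1+\epsilon_2}\in W$. If $a\ne0$, applying $x_{\epsilon_2-\epsilon_1}(1)-1$ gives $e_{\epsilon_2}\in W$. If $a=0$, the action of the Weyl group shows that $W$ contains all long root vectors. Then $(x_{-\epsilon_2}(1)-1)e_{\epsilon_1+\epsilon_2}=e_{\epsilon_1}+e_{\epsilon_1-\epsilon_2}$ gives $e_{\epsilon_1}\in W$.

Let $\psi$ be an invariant trilinear form on $\bar V$. If $v_i$ is orthogonal to $v_j$ and $v_l$, apply the transvection $v\mapsto v+B(v,v_i)v_i$ to the triple $(v_{-i},v_j,v_l)$. This gives $\psi(v_i,v_j,v_l)=0$, and the same holds in the other two positions. So $\psi$ vanishes on all basis triples, except possibly the permutations of $(v_i,v_i,v_{-i})$. If $|F|>2$, invariance under the diagonal torus kills these values as well. If $n\ge2$, take $j\ne0,\pm i$ and the symplectic map $v_j\mapsto v_j+v_i$, $v_{-i}\mapsto v_{-i}+v_{-j}$ fixing the other basis vectors. Then
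$$
0=\psi(v_j,v_i,v_{-i})=\psi(v_j+v_i,v_i,v_{-i}+v_{-j})=\psi(v_i,v_i,v_{-i}),
$$
and likewise for the permuted triples.
\end{proof}

\section{The proofs}

\begin{proof}[Proof of Theorem~\ref{th:center}]
The group $\Gamma$ decomposes along $G=G_0\times G_1$. Each of (a), (b), (c) is inherited by $G_1$ over $R$ and by $\PGL_1(A)$ over $R_0$. So we may treat these two groups separately.

Let $z\in G(R)$ centralize $\Gamma$, and put $J=\lev(z)$. Fix a maximal ideal $M$. The image $\Delta$ of $\Gamma$ in $\Gad(k)$ is large by Lemma~\ref{lem:large}, so $J\subseteq M$ by Lemma~\ref{lem:field}. Suppose that $J_M\ne0$. By Nakayama's lemma there is a non-zero linear map $J_M\to k$. By Lemma~\ref{lem:lead}(1), each such map gives a non-zero $Y\in\Lie(\Gad_k)$ with
\begin{equation}\label{eq:Y}
c(\delta,1+\eps Y)=1\quad\text{for all }\delta\in\Delta.
\end{equation}
Write $\Gad_k$ as a product of Weil restrictions of absolutely simple groups, and apply Lemma~\ref{lem:fixed} to the component of $Y$ in each geometric factor. We find that $k=\FF_2$, and that every non-zero component of $Y$ equals $\omega$ and belongs to a factor $\PGL_2$ defined over $k$.

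{\bf Case 1: $G=G_1$.} In such a factor take $\delta=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Conjugation by $\delta$ adds the identity matrix to $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. So $c(\delta,1+\eps Y)$ is the image of the scalar $1+\eps\in\SL_2(k[\eps])$. The corresponding map $\SL_2\to G_k$ is a closed embedding by the definition of $G_1$, and this contradicts~\eqref{eq:Y}. Hence $J=0$, that is, $z\in\Cent(G)(R)$.

{\bf Case 2: $G=\PGL_1(A)$ and $R=R_0$.} Let $\fb$ be the ideal generated by all $t^2-t$. If $a^2=0$, then $a=a-a^2\in\fb$. It follows that $\fe=\fb\cap\Ann\fb$, and so $\fe^2=0$.

Suppose that $J_M\ne0$, so that $k=\FF_2$. We claim that $tJ_M=0$ for every $t\in M$. There is $\gamma\in\Gamma$ represented over $R_M$ by $1+ta$, where $a\in A_M$ has non-zero nilpotent reduction $\bar a$. In situation (a), take $t$ times an element generating the invertible module $U_P(R)$ at $M$. In situation (b), apply the dilation argument of Lemma~\ref{lem:large} to a root subgroup. In situation (c), choose $a\in A$ with nilpotent reduction $\bar a\neq0$ at $M$ and zero reduction at the other maximal ideals.

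The level of $\gamma$ over $R_M$ is $tR_M$. If $tJ_M\ne0$, apply Lemma~\ref{lem:lead}(2) to the commuting pair $z,\gamma$. Every vector $Y$ attached to $z$ equals $\omega$, so the resulting tensor is $\omega\otimes\bar a$. But $[\omega,\bar a]=\bar a\ne0$ in $\Lie(\PGL_2)$ over $\FF_2$, a contradiction. This proves the claim.

If $R/M=\FF_2$, then $\fb_M=MR_M$. Thus $J\subseteq\fb$ and $\fb J=0$ hold at every maximal ideal, that is, $J\subseteq\fe$. The ring $R/\fb$ is Boolean. Its local rings are $\FF_2$, and every open cover of its spectrum is refined by a finite partition. So $A$ splits over $R/\fb$. As $\fe^2=\fb\fe=0$, there is a $G(R)$-equivariant isomorphism
$$
G(R,\fe)\cong\Lie(G)\otimes_R\fe\cong\mathfrak{pgl}_2(\FF_2)\otimes_{\FF_2}\fe,
$$
where $G(R)$ acts on the right through $\PGL_2(R/\fb)$. Localize at the maximal ideals containing $\fb$. Lemmas~\ref{lem:large} and~\ref{lem:fixed} show that the fixed points of $\Gamma$, and also those of $G(R)$, form exactly $\omega\otimes\fe$. This is the required group $Z$.
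\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:level}]
Suppose that (i) fails at $M$. Let $H$ be the preimage in $\Gamma$ of the group $N$ of Lemma~\ref{lem:field}(2). Then $\ell([H,H])\subseteq M$, while neither $\lev(H)$ nor, by Lemma~\ref{lem:orth}(1), $\lev'(H)$ is contained in $M$. So (ii) fails.

Now assume (i). The inclusion $\subseteq$ in (ii) follows from Lemmas~\ref{lem:lead} and~\ref{lem:orth}(1). For the converse take $x\in H_1$ and $y\in H_2$. Put $I=\lev(x)$, $I'=\lev'(x)$, $J=\lev(y)$, $J'=\lev'(y)$, and
$$
L=I'J+IJ',\qquad
K=\sum_{\gamma,\delta\in\Gamma}\ell([\gamma x\gamma^{-1},\delta y\delta^{-1}])\subseteq L.
$$
It suffices to show that $K=L$. From now on we use only that $\Gamma$ has large images (Lemma~\ref{lem:large}). So we may assume that $R$ is local, with maximal ideal $M$, and that the image $\Delta$ of $\Gamma$ in $\Gad(k)$ is large.

If $G$ is odd orthogonal, we also pass to the henselization of $R$ when $k$ is finite, and to the strict henselization when $k$ is infinite. This extension is faithfully flat, keeps $\Delta$ large, and splits $\Gad$.

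Suppose that $K\ne L$. Since $L$ is finitely generated, there is a non-zero $R$-linear map $\varphi\colon L\to k$ with $\varphi(K)=0$. Let $N_1$ and $N_2$ be generated by the $\Delta$-conjugates of $\bar x$ and of $\bar y$, respectively.

{\bf Case 1: $I=J=R$.} Then $N_1,N_2\ne1$, and $K\subseteq M$ gives $c(N_1,N_2)=1$. This contradicts Lemma~\ref{lem:field}(1).

{\bf Case 2: exactly one of $I,J$ equals $R$.} Say $I=R$. Then $I'=R$ and $L=J$. Lemma~\ref{lem:lead}(1), applied to the conjugates of $x$, gives a non-zero vector fixed by $N_1$. This again contradicts Lemma~\ref{lem:field}(1).

{\bf Case 3: $I,J\subseteq M$, and either $G$ is not odd orthogonal or $\chr k\ne2$.} Then $L=IJ$. Let $\tau\in\fg\otimes\fg$ be the tensor of Lemma~\ref{lem:lead}(2). Conjugating $x$ and $y$ by elements of $\Gamma$ replaces $\tau$ by its translates under $\Delta\times\Delta$. So the bracket kills the span of these translates. This span is non-zero and stable under the unipotent group $U^+(F)\times U^-(F)$, and therefore contains a non-zero vector fixed by that group. By Lemma~\ref{lem:fixed} this vector lies in $D^+\otimes D^-$, contrary to Lemma~\ref{lem:bracket}.

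{\bf Case 4: $I,J\subseteq M$, $G$ is odd orthogonal, and $\chr k=2$.} We use the notation of Lemmas~\ref{lem:orth} and~\ref{lem:char2}, and apply $\varphi$ to matrices entrywise. Let $\mathcal S$ be the $\Gad$-module of symmetric bilinear forms $s$ on $V_{\bar k}$ with $s(v_0,v_0)=0$. By Lemmas~\ref{lem:lead}(1) and~\ref{lem:orth}(2), the formulas
$$
\tau_1(v,w)=\varphi\bigl(B(Xv,w)\,Y\bigr),\qquad
\tau_2(v,w)=\varphi\bigl(B(Yv,w)\,X\bigr)
$$
define elements $\tau_1,\tau_2\in\mathcal S\otimes\fg$. They are not both zero, because their coefficients are the values of $\varphi$ on a set of generators of $L$.

For $s\in\mathcal S$ define an operator $\hat s$ by $\hat sv=\sum_{j\ne0}s(v,v_{-j})v_j$. Let $\pi$ be the coordinate projection onto the line spanned by $v_0$. Define a linear map
$$
\kappa\colon\mathcal S\otimes\fg\to\End(V_{\bar k}),\qquad \kappa(s\otimes Z)=\hat s\pi Z-Z\hat s.
$$
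Put $X^\circ=(1-\pi)X$ and $Y^\circ=(1-\pi)Y$. Then $X^\circ v=\sum_{j\ne0}B(Xv,v_{-j})v_j$, and
$$
XY-YX=(X^\circ\pi Y-YX^\circ)-(Y^\circ\pi X-XY^\circ)+X_{00}\,\pi Y-Y_{00}\,\pi X.
$$
The entries of the left-hand side lie in $K$. Those of the last two terms lie in $ML$ by Lemma~\ref{lem:orth}(2). Applying $\varphi$, we obtain
\begin{equation}\label{eq:kappa}
\kappa(\tau_1)=\kappa(\tau_2).
\end{equation}
If we represent $u\in\bar V$ by a vector with $\pi u=0$, the definition of $\kappa$ gives
\begin{equation}\label{eq:kappan}
\kappa(s\otimes Z_u)\,v=B(u,v)\,\hat sv_0-s(v,u)\,v_0.
\end{equation}

Let $(\gamma,\delta)\in\Delta\times\Delta$ act on $(\mathcal S\otimes\fg)^{\oplus2}$ as $\gamma\otimes\delta$ on the first summand and as $\delta\otimes\gamma$ on the second. The translates of $(\tau_1,\tau_2)$ are the pairs attached to conjugates of $x$ and $y$. So every pair in their span satisfies~\eqref{eq:kappa}.

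Choose a simple submodule of this span. As $\bar k$ is algebraically closed, it is isomorphic to $\Sigma_1\otimes\Sigma_2$ for simple $\Delta$-modules $\Sigma_1,\Sigma_2$. By symmetry we may assume that its first projection is non-zero. By Lemma~\ref{lem:char2} and Schur's lemma, we can identify $\Sigma_2$ with $\bar V$, and this projection has the form $\sigma\otimes u\mapsto\iota(\sigma)\otimes Z_u$ for a $\Delta$-embedding $\iota\colon\Sigma_1\to\mathcal S$.

Suppose that the second projection is zero. Then $\kappa(s\otimes Z_u)=0$ for all $s\in\iota(\Sigma_1)$ and $u\in\bar V$. By~\eqref{eq:kappan}, $s(v,v_j)=0$ for all $v$ and all $j\ne0$. Since $s$ is symmetric and $s(v_0,v_0)=0$, we get $s=0$, a contradiction.

So the second projection is non-zero too. Then we can also identify $\Sigma_1$ with $\bar V$, and this projection has the form $u\otimes u'\mapsto\iota'(u')\otimes Z_u$. Equation~\eqref{eq:kappa} becomes
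$$
\kappa(\iota(u)\otimes Z_{u'})=\kappa(\iota'(u')\otimes Z_u)\qquad\text{for all }u,u'\in\bar V.
$$
Apply both sides to $u$ and reduce modulo $v_0$. Since $B(u,u)=0$, formula~\eqref{eq:kappan} gives $B(u',u)\,\widehat{\iota(u)}v_0=0$ for all $u'$. Hence $v_0$ lies in the radical of every form $\iota(u)$. Therefore $(u,v,w)\mapsto\iota(u)(v,w)$ is a non-zero $\Delta$-invariant trilinear form on $\bar V$. This contradicts Lemma~\ref{lem:char2}.
\end{proof}

\begin{proof}[Proof of the Corollary]
The elements $g$ with $[g,H]\subseteq G(R,J)$ form a subgroup normalized by $\Gamma$. Theorem~\ref{th:level}, applied to this subgroup and $H$, gives one implication. The other follows from Lemmas~\ref{lem:lead} and~\ref{lem:orth}(1).
\end{proof}

\end{document}
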